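\documentclass[nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Fundamental electrically charged thin shells without assuming
spherical symmetry: From rigid barotropic shells to nonspherical
star shells}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A fundamental electric thin shell is a static charged perfect fluid
shell that encloses a region of Minkowski spacetime. Lemos and Luz
classified these shells assuming that the shell is a sphere and the
exterior is Reissner-Nordstr\"om. We drop both assumptions. The shell
may have any shape and genus, and the exterior may be any static
electrovacuum, with no condition at infinity. For barotropic matter
and for dust the classification is complete. If the pressure is
nonzero, the shell must be a sphere and the exterior must be
Reissner-Nordstr\"om or Bertotti-Robinson. If the pressure is zero,
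the shape is free and the spacetime must be Majumdar-Papapetrou. We
then prove that the hypothesis on the matter cannot be removed, by
constructing asymptotically flat nonspherical perfect fluid shells
with nonzero pressure and exactly flat interior. One family is oblate
when $|Q|<M$ and prolate when $|Q|>M$, where $M$ is the mass and $Q$
the charge. It exists for every $\frac{|Q|}{M}\neq1$, including $Q=0$,
and it obeys all four standard energy conditions at small
compactness. Infinitely many other families, one for each multipole
$l\geq3$, branch off the nonextremal star shells at the radii
$R_l=M+x_l\sqrt{M^2-Q^2}$, where $x_l$ is the only root of an explicit
combination of Legendre functions. These radii accumulate at the
gravitational radius.
\end{abstract}

\maketitle

\section{Introduction}

A static fluid body held together by its own gravity is expected to be
round. For fluid balls in general relativity this has been proved,
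under conditions on the equation of state, by Beig and Simon
\cite{beigsimon} and by Masood-ul-Alam \cite{masood}, among others. A
thin shell around a flat cavity is an even simpler star, but its
roundness is usually put in by hand. A classification of spherical
shells lists all static shells only to the extent that roundness
follows from the field equations.

The junction conditions for thin shells are due to Israel
\cite{israel}, and their electric version to Kucha\v{r} \cite{kuchar}.
Katz and Lynden-Bell \cite{katz} found the uncharged tension shells,
and Berezin and Dokuchaev \cite{berezin} listed the global geometries
of moving charged spherical shells. Lemos and Luz \cite{lemosluz}
classified the static spherical perfect fluid shells between Minkowski
and Reissner-Nordstr\"om, which they called fundamental, into fourteen
cases. Theirs is the result that we extend. Spherical charged shells
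in higher dimensions were later treated by Fernandes and Lemos
\cite{fernandes}.

Departures from sphericity have been studied mostly at linear order.
Newtonian oscillations were analyzed by Bi\v{c}\'ak and Schmidt
\cite{bicak}, relativistic instabilities by Yang, Bonga, and Pan
\cite{yang} and by Pitre, Schneider, and Poisson \cite{pitre}, and
tidal responses in \cite{pitre} and by Chen, Tian, and Zhang
\cite{chen}. Exact nonspherical shells of extremal dust were given by
G\"urses \cite{gurses}, see also G\"urses and Himmeto\u{g}lu
\cite{gurseshim}. In flat space, Reichel \cite{reichel} proved that a
uniform layer with no field inside is a sphere, and Fontelos and
Friedman \cite{fontelos} and Frank \cite{frank} obtained nonspherical
charged drops by bifurcation theory, a strategy that we borrow. We are
not aware of a nonlinear symmetry theorem for fundamental shells, or
of a nonspherical fundamental shell with pressure.

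Our aim is to supply both. We first classify all fundamental shells of
barotropic matter or dust with no symmetry assumption. The spherical
shape and the form of the exterior, which are hypotheses in
\cite{lemosluz}, become conclusions whenever the pressure is nonzero.
We then show that for a general perfect fluid these conclusions are
false, even without charge and with all energy conditions obeyed.

The plan is the following. Section~\ref{prel} derives the equilibrium
equations for an arbitrary shape. Section~\ref{unif} treats uniform
shells with pressure, Sec.~\ref{dust} pressureless shells, and
Sec.~\ref{nonunif} nonuniform shells with pressure. In each of the
three the results come first and their proofs are in a closing
subsection. Section~\ref{syn} is a synopsis and Sec.~\ref{conc}
concludes. Appendices~\ref{appA} and \ref{appB} contain two
calculations used in Sec.~\ref{nonunif}.

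\section{Preliminaries: Junction conditions without symmetry,
equilibrium equations, and classification scheme}
\label{prel}

\subsection{Interior, exterior, and junction conditions}

We set $G=c=1$. A static spacetime with a purely electric field has
line element $-N^2dt^2+g_{ij}dx^idx^j$, with $N>0$, and electric field
$E=-N^{-1}\nabla\phi$. Away from matter the Einstein-Maxwell equations
are
\begin{equation}
\Delta N=N|E|^2\,,\qquad \nabla_iE^i=0\,,\qquad
R_{ij}=N^{-1}\nabla_i\nabla_jN-2E_iE_j+|E|^2g_{ij}\,,
\label{EM}
\end{equation}
where $R_{ij}$ is the Ricci tensor of $g$. In terms of $V=1/N$ and the
conformal metric $h=N^2g$ they read \cite{exact,tod}
\begin{equation}
\Delta_h\ln V=-V^2|d\phi|_h^2\,,\qquad
{\rm div}_h(V^2d\phi)=0\,,\qquad
{\rm Ric}(h)=2V^{-2}dV^2-2V^2d\phi^2\,.
\label{EMh}
\end{equation}

The interior is a bounded domain of Euclidean space with a smooth
connected boundary $\Sigma$ of any genus. In it $N$ and $\phi$ are
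constant, so that, as in \cite{lemosluz}, the shell is at rest for
inertial interior observers. The exterior is any connected solution of
Eq.~(\ref{EM}) that is smooth up to $\Sigma$. The induced metric
$\gamma_{AB}$, $N$, and $\phi$ are continuous across $\Sigma$. Thus
$N$ and $\phi$ are constant on $\Sigma$.

The shell is a perfect fluid at rest, with energy density $\sigma$,
pressure $p$, and charge density $\sigma_e$, all of which may depend
on position. Let $n$ be the unit normal pointing out of the interior,
and let $K_{\rm i}$ and $K_{\rm e}$ be the extrinsic curvatures
$\nabla_An_B$ of $\Sigma$ on its two sides. The junction conditions
\cite{israel,kuchar} are
\begin{equation}
K_{\rm e}=K_{\rm i}-4\pi\sigma\gamma\,,\qquad
a\equiv\partial_n\ln N=4\pi(\sigma+2p)\,,\qquad
E=4\pi\sigma_e\,n\,,
\label{junction}
\end{equation}
with $a$ and $E$ taken on the exterior side. From now on, a
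fundamental shell is any configuration of this kind.

\subsection{Equilibrium equations}

Let $H$ be the trace of $K_{\rm i}$, so that $H=2/R$ for a sphere of
radius $R$. The trace of $K_{\rm e}$ is $H_{\rm e}=H-8\pi\sigma$. Let
$D$ be the connection of $\gamma$.

The exterior Codazzi equation is
$R_{nA}=D^BK_{{\rm e}AB}-D_AH_{\rm e}$. The same combination of
$K_{\rm i}$ vanishes, since the interior is flat, and so
$R_{nA}=4\pi D_A\sigma$. Since $N$ is constant on $\Sigma$ and $E$ is
normal, Eq.~(\ref{EM}) gives $R_{nA}=D_Aa$. Comparing the two,
\begin{equation}
p={\rm constant}\,.
\label{pconst}
\end{equation}
The difference of the exterior and interior Gauss equations is
\[
g^{ij}R_{ij}-2R_{nn}=H^2-|K_{\rm i}|^2-H_{\rm e}^2+|K_{\rm e}|^2
=8\pi\sigma H-32\pi^2\sigma^2\,.
\]
On $\Sigma$ one has
$\nabla_n\nabla_nN=\Delta N-H_{\rm e}\partial_nN$, so Eq.~(\ref{EM})
gives $R_{nn}=-aH_{\rm e}$ and $g^{ij}R_{ij}=2|E|^2$. Inserting
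Eq.~(\ref{junction}),
\begin{equation}
pH=2\pi\left(\sigma^2+4\sigma p-\sigma_e^2\right)\,.
\label{shape}
\end{equation}
Equations~(\ref{pconst}) and (\ref{shape}) are the tangential and
normal force balances of the Israel formalism. They are useful here
because they involve only the matter and the Euclidean shape of the
cavity.

\subsection{Classification scheme and nomenclature}

A shell is \emph{uniform} if $\sigma$ and $\sigma_e$ are constant on
it. It is \emph{barotropic} if $\sigma$, $p$, and $\sigma_e$ are
functions of one continuous variable, say the particle density, and
$p$ is not constant on any interval of that variable. Any
one-component fluid at fixed entropy per particle with a nonzero
sound speed is an example. A barotropic shell is uniform. Indeed, the
values of the density on the connected surface $\Sigma$ fill an
interval, and by Eq.~(\ref{pconst}) this interval is a point.

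A shell is a \emph{star shell} if its exterior is the union of a
compact set and one asymptotically flat end, where $N\to1$ and
$\phi\to0$, and has no boundary other than $\Sigma$. A \emph{collar}
is a region $0\leq y<y_0$, with $y$ the proper distance from $\Sigma$
into the exterior. The null energy condition is $\sigma+p\geq0$. The
weak one adds $\sigma\geq0$ to it, the strong one adds
$\sigma+2p\geq0$, and the dominant one is $\sigma\geq|p|$.

By Eq.~(\ref{pconst}) there are three classes: uniform shells with
$p\neq0$, shells with $p=0$, and nonuniform shells with $p\neq0$.
Barotropic matter and dust fall in the first two.

\section{Uniform electric thin shells with pressure:
Reissner-Nordstr\"om shells and Bertotti-Robinson shells}
\label{unif}

\subsection{Reissner-Nordstr\"om shells}

\emph{Every uniform fundamental shell with $p\neq0$, and so every
barotropic one with $p\neq0$, is a round sphere of radius}
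\begin{equation}
R=\frac{p}{\pi(\sigma^2+4\sigma p-\sigma_e^2)}\,.
\label{radius}
\end{equation}
\emph{Write $1-4\pi R\sigma=\xi k$, with $k\geq0$ and $\xi=\pm1$. If
$k>0$, then in a collar the exterior is the Reissner-Nordstr\"om
solution with}
\begin{equation}
Q=4\pi R^2\sigma_e\,,\qquad 1-\frac{2M}{R}+\frac{Q^2}{R^2}=k^2\,,
\label{MQ}
\end{equation}
\emph{on the side $r\geq R$ if $\xi=+1$ and on the side $r\leq R$ if
$\xi=-1$. The rest of the exterior is an analytic continuation of the
collar.}

If Eq.~(\ref{radius}) does not give a finite positive number, the
matter admits no fundamental shell of any shape. Otherwise, for $k>0$,
\begin{equation}
8\pi\sigma=\frac2R(1-\xi k)\,,\qquad
8\pi p=\frac{\xi}{2Rk}\left[(1-\xi k)^2-\frac{Q^2}{R^2}\right]\,.
\label{LL}
\end{equation}
For $M>0$ these are the ten cases of \cite{lemosluz} in which the
shell is not at the gravitational radius $r_+$, and the energy
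conditions and Carter-Penrose diagrams found there apply. The same
formulas cover $M\leq0$. Nothing is assumed far from the shell, so the
result holds for the tension shell black holes, the regular black
holes, and the naked singularities as well as for the stars.

For stars the charge may also be left free to move, as on a conductor.
\emph{A star shell with constant $\sigma$ and $\sigma+2p\neq0$ is
uniform.} Section~\ref{oblate} shows that the condition
$\sigma+2p\neq0$ is needed.

\subsection{Bertotti-Robinson shells}

\emph{If $k=0$, then $\sigma=|\sigma_e|=\frac1{4\pi R}$, and in a
collar the exterior is the Bertotti-Robinson solution}
\begin{equation}
g=dy^2+R^2d\Omega^2\,,\qquad
N=\cosh\frac yR+\left(1+\frac{2p}{\sigma}\right)\sinh\frac yR\,,
\qquad |E|=\frac1R\,,
\label{BR}
\end{equation}
\emph{with $N=1$ on the shell. Every real $p$ occurs.}

The null and weak energy conditions hold for $p\geq-\sigma$, the
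dominant for $|p|\leq\sigma$, and the strong for $p\geq-\sigma/2$.
There is a horizon at finite $y$ exactly when $p<-\sigma$.

Physically, a flat ball caps a cylindrical throat. The member $p=0$
appears in \cite{gurseshim}. The four remaining cases of
\cite{lemosluz}, obtained there as limits $R\to r_+$, have the surface
data of the members $p=0$ and $p=-\sigma$. The exterior that adjoins a
timelike spherical shell with those data is therefore the throat
(\ref{BR}), in agreement with the throat geometry of quasiblack holes
\cite{qbh}.

\subsection{Formalism for uniform shells}

\subsubsection{Shape}

If $p\neq0$ and the shell is uniform, Eq.~(\ref{shape}) says that $H$
is constant. By Alexandrov's theorem \cite{alexandrov}, a compact
connected embedded surface of constant mean curvature in Euclidean
space is a round sphere. This gives Eq.~(\ref{radius}), and
Eq.~(\ref{shape}) becomes
\begin{equation}
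\xi k\,p=\pi R(\sigma^2-\sigma_e^2)\,.
\label{shapesphere}
\end{equation}

\subsubsection{A model with the same data}

The exterior data on $\Sigma$ are $\gamma=R^2d\Omega^2$,
$K_{\rm e}=\frac{\xi k}{R}\gamma$, and the constants $N$, $\phi$, $a$,
and $E\cdot n$. If $k>0$, the Reissner-Nordstr\"om solution (\ref{MQ})
with orientation $\xi$ has the same $\gamma$, $K_{\rm e}$, and $E$ at
$r=R$. It is itself the exterior of a fundamental shell, so its
pressure obeys Eq.~(\ref{shapesphere}). That equation fixes $p$, as in
Eq.~(\ref{LL}), and hence $a$. If $k=0$, Eq.~(\ref{shapesphere}) gives
$|\sigma_e|=\sigma=\frac1{4\pi R}$. Then Eq.~(\ref{BR}) solves
Eq.~(\ref{EM}), because $N''=N/R^2$, and it has the required data. In
both cases we match the values of $N$ and $\phi$ by rescaling $t$ and
shifting $\phi$. We call this solution the model.

\subsubsection{Uniqueness of the exterior}

We use the standard device of extending a solution across the
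boundary, see \cite{chrusciel} for general results in vacuum. Write
both the exterior and the model as $g=dy^2+\gamma_y$. The first two of
Eqs.~(\ref{EM}) and the tangential part of the third express
$\partial_y^2N$, $\partial_y^2\phi$, and $\partial_y^2\gamma_y$ through
quantities with at most one $y$ derivative. By induction, all $y$
derivatives of the two solutions agree at $y=0$. So, for small $y_0$,
the model on $-y_0<y\leq0$ and the exterior on $0\leq y<y_0$ join into
one smooth solution of Eq.~(\ref{EM}).

A smooth static electrovacuum with $N>0$ is real analytic in harmonic
coordinates \cite{tod}. The sphere $y=-y_0/2$ lies in the model and is
an analytic surface, so the Gaussian coordinates based on it are
analytic. Hence $\gamma_y$, $N$, and $\phi$ are analytic in $y$. They
agree with the model for $y<0$, and therefore also for $y>0$. This
step applies to uniform spheres with $p=0$ as well.

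\subsubsection{Conducting star shells}

From Eq.~(\ref{EM}), each of the functions $1$, $\phi$, and
$N^2-\phi^2$ solves the linear elliptic equation
\begin{equation}
\nabla^i\left(N^{-1}\nabla_i\Psi\right)=0\,.
\label{linear}
\end{equation}
For a star shell, $\phi$ and $N^2-1-\phi^2$ vanish at infinity and are
constant on $\Sigma$. Some combination $c_1\phi+c_2(N^2-1-\phi^2)$
with $(c_1,c_2)\neq0$ thus vanishes on $\Sigma$, and so everywhere by
the maximum principle. This is Weyl's relation \cite{weyl}. Its normal
derivative on $\Sigma$ gives
$(c_1-2c_2\phi)\sigma_e=2c_2N(\sigma+2p)$. Let $\sigma+2p$ be a nonzero
constant. Then $c_1-2c_2\phi=0$ would force $c_1=c_2=0$, so
$c_1-2c_2\phi\neq0$ and $\sigma_e$ is constant.

\section{Pressureless electric thin shells: Majumdar-Papapetrou shells
of any shape}
\label{dust}

\subsection{Majumdar-Papapetrou shells}

\emph{Every fundamental shell with $p=0$ has $\sigma_e=\sigma$
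everywhere or $\sigma_e=-\sigma$ everywhere. Its exterior is
$-V^{-2}dt^2+V^2h$, with $h$ flat and $V$ harmonic. With $V=1$ on the
shell, $h$ is in a collar the Euclidean metric outside $\Sigma$.}

The exterior is thus of the Majumdar-Papapetrou form
\cite{majumdar,papapetrou}. That such metrics admit dust shells is
known \cite{gurses,gurseshim}, and the statement here is that there
are no other fundamental dust shells. Every shape occurs. Take any
smooth closed connected surface in Euclidean space, and let $U$ be
harmonic outside it, equal to $1$ on and inside it, and zero at
infinity. Then $V=1+\alpha U$, with $\alpha>0$, gives a star shell
with
\begin{equation}
4\pi\sigma=4\pi\sigma_e=\frac{\alpha|\nabla U|}{(1+\alpha)^2}\,,
\qquad p=0\,.
\end{equation}
All four energy conditions hold. Attraction and repulsion cancel point
by point, so no shape is preferred.

\subsection{Formalism for pressureless shells}

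Equation~(\ref{shape}) gives $\sigma_e^2=\sigma^2$. After a possible
change of sign of $\phi$, we have $\sigma_e=\sigma$ on some open patch
of $\Sigma$. Choose $N=1$ and $\phi=-1$ on $\Sigma$. Then
$\Psi=N^2-\phi^2$ solves Eq.~(\ref{linear}), and on the patch $\Psi=0$
and $\partial_n\Psi=8\pi(\sigma-\sigma_e)=0$. Extend the coefficients
smoothly across the patch, and extend $\Psi$ by zero. A solution of a
second order elliptic equation with smooth coefficients that vanishes
on an open set vanishes on the whole connected domain
\cite{aronszajn}. So $\phi=-N$ in the exterior, and $\sigma_e=\sigma$
on all of $\Sigma$.

Equation~(\ref{EMh}) now gives $\Delta_hV=0$ and ${\rm Ric}(h)=0$,
which in three dimensions means that $h$ is flat. The extrinsic
curvature of $\Sigma$ in $h$ is $K_{\rm e}+a\gamma=K_{\rm i}$. In
Gaussian coordinates a flat metric is fixed by the induced metric and
the extrinsic curvature at $y=0$. The collar is therefore the
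Euclidean one.

\section{Nonuniform electric thin shells with pressure: Oblate and
prolate star shells and multipolar star shells}
\label{nonunif}

\subsection{Oblate and prolate star shells}
\label{oblate}

For real numbers $\alpha\geq0$ and $q$, define
\begin{equation}
\epsilon=\alpha^2-q^2\,,\qquad
V(U)=\cosh(\sqrt\epsilon\,U)
+\frac{\alpha}{\sqrt\epsilon}\sinh(\sqrt\epsilon\,U)\,,
\label{V}
\end{equation}
which is real for both signs of $\epsilon$. Put $V_1=V(1)$ and
$V_1'=V'(1)$. We write $P_l$ for the Legendre polynomial in the cosine
of a polar angle $\vartheta$. The unit of length is arbitrary.

\emph{There is an $\epsilon_0>0$ such that, whenever
$0<|\epsilon|<\epsilon_0$, there is a smooth, strictly convex,
axisymmetric fundamental star shell that is not a sphere. It has
$M=\alpha C$, $Q=qC$, and}
\begin{equation}
8\pi p=\frac{\epsilon c}{V_1}\,,\qquad
4\pi(\sigma+2p)=\frac{V_1'}{V_1^2}\,W\,,\qquad
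4\pi\sigma_e=\frac{q}{V_1^2}\,W\,.
\label{matter}
\end{equation}
\emph{The constants $C$ and $c$, the function $W$, and the shape
depend on $\alpha$ and $q$ only through $\epsilon$, with
$C=1+O(\epsilon^2)$, $c=\frac12+\frac\epsilon8+O(\epsilon^2)$, and}
\begin{equation}
W=1+\frac\epsilon3-\frac{\epsilon}{12}P_2+O(\epsilon^2)\,,\qquad
\frac{R_{\rm pole}}{R_{\rm equator}}=1-\frac\epsilon8+O(\epsilon^2)\,.
\label{W}
\end{equation}
The two radii are measured in the flat interior. These shells solve
the full nonlinear equations, and Eq.~(\ref{W}) is their expansion.

For $|Q|<M$ the shell is oblate and supported by pressure. Since
$V_1'\geq\sqrt\epsilon\,V_1$, we have
$0<\frac{p}{\sigma+2p}\leq\frac{c\sqrt\epsilon}{2W}$. For small
$\epsilon_0$ this gives $0<p<\sigma$, so all four energy conditions
hold. For $|Q|>M$ the shell is prolate and supported by tension. At
fixed $Q/M$ and $\alpha\to0$, one has $\sigma>0$ and
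$p/\sigma=O(\alpha)$, so again all four hold. The redshift factor
$V_1\simeq1+\alpha$ can be as large as one wishes if $|Q|/M$ is close
to $1$. The space is topologically $\mathbb R^3$, and there are no
horizons.

Two members deserve mention. For $Q=0$ the exterior is a vacuum and
the flattening is $\frac{M^2}{8R^2}$ to leading order, a second
post-Newtonian effect. For $\epsilon<0$ and
$\alpha=\sqrt{-\epsilon}\,\tan\sqrt{-\epsilon}$ one has $V_1'=0$. Then
$\sigma=-2p$ is constant and only the charge is unevenly spread. This
is the exception announced in Sec.~\ref{unif}.

Physically, the matter has one pressure but a varying density, as does
a gas of varying composition, or a membrane of fixed tension loaded
with charged dust. In the limit $\epsilon\to0$ the equilibrium
equation becomes that of a charged conducting drop with no pressure
jump, which is also the stationarity condition for the
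P\'olya-Szeg\H{o} ratio of capacity to square root of area
\cite{fragala}. The round drop with no pressure jump sits exactly at
Rayleigh's quadrupole threshold \cite{rayleigh}. Relativistic
corrections split this degenerate equilibrium into two, of which only
one is round.

\subsection{Multipolar star shells}
\label{multi}

Let $\mathcal Q_l$ be the Legendre function of the second kind.

\emph{For each $l\geq3$ the equation}
\begin{equation}
l(l+1)\,\mathcal Q_l(x)+2\sqrt{x^2-1}\,\mathcal Q_l'(x)=0
\label{crit}
\end{equation}
\emph{has exactly one root $x_l>1$, and $x_l$ decreases strictly to
$1$ as $l\to\infty$. For every $|Q|/M<1$, a continuous family of
smooth, strictly convex, axisymmetric, nonspherical fundamental star
shells branches off the spherical star shell of radius}
\begin{equation}
R_l=M+x_l\sqrt{M^2-Q^2}\,.
\end{equation}
\emph{Their matter is given by Eq.~(\ref{matter}). To first order in
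the amplitude, the nonconstant part of $W$ is a nonzero multiple of
$P_l$.}

At $R_l$ the pressure obeys $8\pi R_l\,p>\frac12(l-2)(l+3)\geq3$,
whereas $0<8\pi R_l\sigma<2$ by Eq.~(\ref{LL}). So near the branch
point the null, weak, and strong energy conditions hold, and the
dominant one fails. A nonextremal star shell that is brought toward
its quasiblack hole limit $R=r_+$ thus passes through infinitely many
symmetry breaking points.

\subsection{Formalism for nonuniform shells}

\subsubsection{Preliminaries: The exterior}

We use Weyl's solutions \cite{weyl,exact}. Let $S$ be a strictly
convex surface of revolution in an auxiliary Euclidean space with
cylindrical coordinates $(\rho,z,\varphi)$. Let $U$ be harmonic
outside $S$, with $U=1$ on $S$ and $U\simeq C/\sqrt{\rho^2+z^2}$ at
infinity. Put
\begin{equation}
h=e^{2\epsilon\nu}(d\rho^2+dz^2)+\rho^2d\varphi^2\,,\qquad
d\nu=\rho(U_\rho^2-U_z^2)\,d\rho+2\rho\,U_\rho U_z\,dz\,,
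\label{weyl}
\end{equation}
with $\nu\to0$ at infinity. Then $\nu=0$ on both halves of the axis,
$h$ is smooth and asymptotically flat, and
\begin{equation}
{\rm Ric}(h)=2\epsilon\,dU^2\,,\qquad \Delta_hU=0\,.
\label{reduced}
\end{equation}
The function $V$ of Eq.~(\ref{V}) obeys $V''=\epsilon V$ and
$V'^2-\epsilon V^2=q^2$. It is positive on $0\leq U\leq1$ if
$\epsilon>-\pi^2/4$. With $\phi=q\int_0^UV^{-2}dU$, Eq.~(\ref{EMh})
follows from Eq.~(\ref{reduced}). This is a star exterior with
$M=\alpha C$ and $Q=qC$. It remains to choose $S$.

\subsubsection{Extrinsic curvature as seen from the exterior}

Let $s$ be the Euclidean arc length of a meridian of $S$, measured
from the north pole, with $\dot\rho=\cos\theta$ and
$\dot z=-\sin\theta$. Let $w=|\nabla U|$ on $S$ and
$H_S=\dot\theta+\rho^{-1}\sin\theta$, both Euclidean. Since $\nabla U$
is normal to $S$, Eq.~(\ref{weyl}) gives the tangential and outward
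normal derivatives of $\nu$ as
\begin{equation}
\dot\nu=-\rho w^2\cos\theta\,,\qquad J=\rho w^2\sin\theta\,,
\label{nu}
\end{equation}
respectively. The principal curvatures of $S$ in $h$, their sum, and
$W\equiv|dU|_h$ are then
\begin{equation}
\kappa_1=e^{-\epsilon\nu}(\dot\theta+\epsilon J)\,,\quad
\kappa_2=e^{-\epsilon\nu}\frac{\sin\theta}{\rho}\,,\quad
\mathcal H=e^{-\epsilon\nu}(H_S+\epsilon J)\,,\quad
W=e^{-\epsilon\nu}w\,.
\end{equation}
We now show that the whole junction problem reduces to one scalar
equation for $S$ and a constant $c>0$,
\begin{equation}
\mathcal E\equiv W^2-c\,(\mathcal H-\epsilon c)=0\,.
\label{master}
\end{equation}

\subsubsection{Induced metric and extrinsic curvature as seen from the
interior}

For any $S$ and $c$, let
$G=(e^{-\epsilon\nu}\cos\theta)^2
+(e^{-\epsilon\nu}\sin\theta-\epsilon c\rho)^2$. Differentiating with
the help of Eq.~(\ref{nu}) gives
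$dG=\epsilon\,\mathcal E\,d(\rho^2)$, and $G=1$ at both poles. In
particular, for $\epsilon\neq0$ and any $S$,
\begin{equation}
\int\mathcal E\,d(\rho^2)=0\,,
\label{force}
\end{equation}
where the integral runs from pole to pole.

Suppose that $\mathcal E=0$ and $\kappa_1,\kappa_2>\epsilon c$. Then
$G\equiv1$, and we can define an angle $\psi$ and a height $Z$ by
\begin{equation}
\cos\psi=e^{-\epsilon\nu}\cos\theta\,,\qquad
\sin\psi=\rho(\kappa_2-\epsilon c)\,,\qquad
\dot Z=-e^{\epsilon\nu}\sin\psi\,.
\label{embed}
\end{equation}
The curve $(\rho,Z)$ generates a Euclidean surface of revolution
$\Sigma_0$. It is isometric to $(S,h)$, because
$\dot\rho^2+\dot Z^2=e^{2\epsilon\nu}$. It is embedded, because $Z$ is
strictly monotonic. It is smooth at the poles, because there
$dZ/d\rho=-\tan\psi$ is $\rho$ times a smooth function of $\rho^2$.

The principal curvatures of $\Sigma_0$ are
$k_2=\rho^{-1}\sin\psi=\kappa_2-\epsilon c$ and
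$k_1=e^{-\epsilon\nu}\dot\psi$. We have $d(\rho k_2)=k_1d\rho$, and
Eq.~(\ref{nu}) gives $d(\rho\kappa_2)=\kappa_1d\rho$. Since $\dot\rho$
vanishes at one point only, $k_1=\kappa_1-\epsilon c$. Thus $\Sigma_0$
is strictly convex, and both curvatures differ from those in $h$ by
the same constant. Its mean curvature is
$\mathcal H-2\epsilon c=W^2/c-\epsilon c$. Hence $\Sigma_0$ is not a
sphere if $W$ is not constant.

\subsubsection{Shell's energy density and pressure}

Take as interior the domain bounded by $\Sigma_0$, dilated by the
factor $V_1$, with $N=1/V_1$. Its induced metric matches that of
$g=V^2h$. In the exterior, $a=V_1'W/V_1^2$, $E\cdot n=qW/V_1^2$, and
the principal curvatures are $\kappa_i/V_1-a$. So
\[
K_{\rm e}=K_{\rm i}-\left(a-\frac{\epsilon c}{V_1}\right)\gamma\,.
\]
This is Eq.~(\ref{junction}) with the matter (\ref{matter}). Every
smooth solution of Eq.~(\ref{master}) with $\kappa_i>\epsilon c$ is
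therefore a fundamental star shell.

\subsubsection{Spherical solutions and function spaces}

For $\epsilon=m^2>0$ the spherical solution of Eq.~(\ref{reduced}) is
\begin{equation}
h=dr^2+b^2d\Omega^2\,,\qquad b=\sqrt{r^2-m^2}\,,\qquad
U=\frac1m\,{\rm arccoth}\frac rm\,,
\label{sph}
\end{equation}
with $\rho=b\sin\vartheta$, $z=r\cos\vartheta$, and $C=1$. The surface
$U=1$ is a spheroid with semiaxes $r_0=m\coth m$ and $b_0=m/\sinh m$.
On it $W=b_0^{-2}$ and $\mathcal H=2r_0b_0^{-2}$, so
Eq.~(\ref{master}) holds with
\begin{equation}
c=c_0\equiv\frac1{b_0^2(r_0+b_0)}\,,\qquad
\kappa_i-\epsilon c_0=\frac1{b_0}\,.
\end{equation}
This is the spherical star shell with $R=V_1b_0=M+r_0$,
$m=\sqrt{M^2-Q^2}$, and $8\pi Rp=r_0/b_0-1$.

Write nearby surfaces as
$(\rho,z)=(1+f)(b_0\sin\vartheta,r_0\cos\vartheta)$. Let
$\mathcal B^k$ be the closure of the smooth axisymmetric functions in
the H\"older space $C^{k,1/2}$ of the unit sphere. The $P_l$ span a
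dense subspace of it. A Kelvin inversion and a pullback turn the
problem for $U$ into a Dirichlet problem on a fixed ball, with
coefficients that depend smoothly on $f\in\mathcal B^2$, $b_0$, and
$r_0$. By Schauder theory and the implicit function theorem,
$w\in\mathcal B^1$ depends smoothly on these. So do
$J\in\mathcal B^1$ and
$\nu=-\frac12\int w^2d(\rho^2)\in\mathcal B^1$. Hence $\mathcal E$ is
a smooth map into $\mathcal B^0$.

Only $H_S$ contains second derivatives of $f$. The derivative of
$\mathcal E$ in $f$ is thus a second order elliptic operator plus a
compact one, and is Fredholm of index zero. If $\mathcal E=0$, then
$H_S$ is as regular as $w$, and $S$ is smooth by iterating the
Schauder estimates. Strict convexity and $\kappa_i>\epsilon c$ are
open conditions, so they hold for all the solutions found below.

\subsubsection{Existence of the oblate and prolate shells}

Here we expand about the unit sphere, so we set $b_0=r_0=1$ in the
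parametrization. We take $f$ even under $z\to-z$ and of zero mean, and
solve $F\equiv e^{\epsilon\nu}\mathcal E=0$ near
$(f,c,\epsilon)=(0,\frac12,0)$.

For $f=P_l$ the first variations are $\delta w=(l-1)P_l$ and
$\delta H_S=(l-1)(l+2)P_l$. On the unit sphere
$J=-2\nu=\sin^2\vartheta$. Therefore
\begin{equation}
\partial_fF[P_l]=-\tfrac12(l-1)(l-2)P_l\,,\qquad
\partial_cF=-2\,,\qquad \partial_\epsilon F=\tfrac14\,.
\end{equation}
The derivative in $(f,c)$ has index zero. Its kernel is spanned by
$P_2$, and its range consists of the even functions orthogonal to
$P_2$. Let $\chi$ be the $P_2$ coefficient of $f$. By the implicit
function theorem, all components of $F=0$ except the $P_2$ one are
solved by smooth functions
\begin{equation}
f=\chi P_2+O_2\,,\qquad c=\frac12+\frac\epsilon8+O_2\,,
\label{LS}
\end{equation}
where $O_k$ is of order $k$ in $(\chi,\epsilon)$. What remains is
$\Phi(\chi,\epsilon)=0$, with $\Phi$ the $P_2$ coefficient of $F$. At
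second order the $O_2$ terms of Eq.~(\ref{LS}) enter $F$ only through
the linear operator, so they do not contribute to $\Phi$.
Appendix~\ref{appA} gives
\begin{equation}
\Phi=\frac67\chi^2-\frac12\chi\epsilon+\frac1{14}\epsilon^2+O_3
=\frac1{14}(3\chi-\epsilon)(4\chi-\epsilon)+O_3\,.
\label{Phi}
\end{equation}

The function $\epsilon^{-2}\Phi(\epsilon\hat\chi,\epsilon)$ extends
smoothly to $\epsilon=0$, where it has simple zeros at
$\hat\chi=\frac13$ and $\hat\chi=\frac14$. By the implicit function
theorem, each continues to a solution for all small $\epsilon$ of
either sign. The first is the spherical shell, whose spheroid has axis
ratio $\cosh m=1+\frac\epsilon2+\dots=1+\frac32\chi+\dots$, and this
is a check on Eq.~(\ref{Phi}). We take the second,
$\chi=\frac\epsilon4+O(\epsilon^2)$.

To first order $C=1$ and
$W=1+\chi P_2+\frac\epsilon2\sin^2\vartheta
=1+\frac\epsilon3+(\chi-\frac\epsilon3)P_2$. By Eq.~(\ref{embed}), the
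polar radius of $\Sigma_0$ is $1+\chi-\frac\epsilon2$ and the
equatorial radius is $1-\frac\chi2$. This gives Eq.~(\ref{W}). In
particular $W$ is not constant, which completes the proof of the
statement in Sec.~\ref{oblate}.

\subsubsection{Existence of the multipolar shells}

We use the theorem of Crandall and Rabinowitz \cite{crandall}. Let
$\mathcal G(m,X)$ be a smooth map between Banach spaces, with
$\mathcal G(m,0)=0$ and $L(m)=\partial_X\mathcal G(m,0)$. Suppose that
$L(m_*)$ has its kernel spanned by $X_*\neq0$, and a range of
codimension one that does not contain $L'(m_*)X_*$. Then there is a
curve of zeros $X=\chi X_*+o(\chi)$, $m=m_*+o(1)$.

Take $\epsilon=m^2$ and $X=(f,c-c_0)$, with $f\in\mathcal B^2$
orthogonal to $P_0$ and $P_1$. These two directions are the
infinitesimal dilation and translation of the spheroid. Let
$\mathcal G$ be $\mathcal E$ with its $P_1$ component removed, so that
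the target is the subspace of $\mathcal B^0$ orthogonal to $P_1$.
Nothing is lost by this projection. If $\mathcal E=A\cos\vartheta$,
then Eq.~(\ref{force}) and an integration by parts give
$A\int\rho^2\sin\vartheta\,d\vartheta=0$, so $A=0$. The index of
$L(m)$ is zero, as we have removed two unknowns, added one, and
removed one equation.

Since $\partial_c\mathcal E=-2/b_0$, the range of $L(m)$ contains the
constants. For each $l\geq2$, Appendix~\ref{appB} gives a displacement
of the spheroid, smooth in $m$, with $\delta\mathcal E=d_l(m)P_l$ and
with $\delta W$ a nonzero multiple of $P_l$. Translations, and
dilations accompanied by the inverse rescaling of $c$, preserve
$\mathcal E=0$ and change $W$ only by a constant. Subtracting them we
obtain $X_l(m)\neq0$ in our space, with
\begin{equation}
L(m)X_l(m)=d_l(m)P_l\,.
\label{diag}
\end{equation}
Appendix~\ref{appB} also shows that $d_2$ has no zero, that each $d_l$
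with $l\geq3$ has exactly one zero $m_l$, given by $\coth m_l=x_l$,
and that these zeros are simple and distinct.

At $m=m_l$ the range is closed and contains every $P_j$ with
$j\neq1,l$, so its codimension is at most one. The kernel contains
$X_l$. As the index is zero, the kernel is spanned by $X_l$ and the
range is the hyperplane orthogonal to $P_l$. Differentiating
Eq.~(\ref{diag}) gives $L'X_l=d_l'P_l-LX_l'$, which is not in the
range. The theorem applies. Along the resulting curve the nonconstant
part of $W$ is a nonzero multiple of $\chi P_l$ plus $o(\chi)$, so the
shells are not spheres. Any $|Q|/M<1$ is obtained by choosing $\alpha$
and $q$ with $\alpha^2-q^2=m^2$. This proves the statement in
Sec.~\ref{multi}.

At every other $m>0$, $L(m)$ is onto and hence invertible. So
Eq.~(\ref{master}) has no other branch point along the nonextremal
spherical star shells.

\section{A synopsis of the fundamental electric thin shells: Matter,
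shape, and exterior}
\label{syn}

Table~\ref{tab} collects the results. The first three rows exhaust the
uniform shells and the pressureless shells, and with them all
barotropic matter and dust. The last two rows are existence results.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{llll}
Matter & Shape & Exterior & Energy conditions\\ \hline
uniform, $p\neq0$, $k>0$ & sphere & Reissner-Nordstr\"om &
as in \cite{lemosluz} for $M>0$\\
uniform, $p\neq0$, $k=0$ & sphere & Bertotti-Robinson &
all if $-\sigma/2\leq p\leq\sigma$\\
$p=0$ & any & Majumdar-Papapetrou & all if $\sigma\geq0$\\
nonuniform, $p\neq0$ & oblate or prolate & Weyl, $|Q|\neq M$ &
all at small compactness\\
nonuniform, $p>0$ & multipole $l\geq3$ & Weyl, $|Q|<M$ &
all but the dominant\\
\end{tabular}
\end{ruledtabular}
\caption{\label{tab}Fundamental electric thin shells with no symmetry
assumed.}
\end{table}

\section{Conclusions}
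\label{conc}

We have classified the static electric thin shells of barotropic
matter or dust around a Minkowski region, with no assumption on their
shape, genus, or asymptotics. With nonzero pressure they are the
spherical shells of Lemos and Luz, their counterparts with $M\leq0$,
and the Bertotti-Robinson shells. With zero pressure they are the
Majumdar-Papapetrou shells.

For a general perfect fluid the spherical list is incomplete. There
are nonspherical star shells for every charge to mass ratio, and
infinitely many branches of them leave the spherical family near the
gravitational radius. The energy conditions do not restore roundness,
whereas a barotropic equation of state does.

We have not listed all nonuniform shells with pressure. Our branches
are constructed near their starting points and are axisymmetric. Their
global continuation, the existence of branches with less symmetry, and
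their stability remain open.

\appendix

\section{Second order expansion about the unit sphere}
\label{appA}

Let $S$ have radius $\varrho=1+\chi P_2$, where
$\varrho^2=\rho^2+z^2$. Let $D$ be the derivative on the unit sphere,
and define $\Lambda P_l=(l+1)P_l$. Write
$U=\varrho^{-1}+\chi P_2\varrho^{-3}+\chi^2U_2+\dots$. The condition
$U=1$ on $S$ gives $U_2=2P_2^2$ at $\varrho=1$. Then, on $S$,
$-\partial_\varrho U=1+\chi P_2+\chi^2[2\Lambda(P_2^2)-9P_2^2]$, and
the angular part of the gradient is $\chi DP_2$. For a radius $1+f$,
the mean curvature to second order is $2-2f-D^2f+2f(f+D^2f)$. Up to
$O(\chi^3)$ we get
\begin{align}
w^2&=1+2\chi P_2
+\chi^2\left[4\Lambda(P_2^2)-17P_2^2+|DP_2|^2\right]\,,\\
H_S&=2+4\chi P_2-10\chi^2P_2^2\,.
\end{align}
To first order, $\rho=(1+\chi P_2)\sin\vartheta$ and
$\sin\theta=[1+\chi(1+2P_2)]\sin\vartheta$, and Eq.~(\ref{nu}) gives
\begin{equation}
\nu=-\tfrac12\sin^2\vartheta\,[1+\chi(1+3P_2)]\,,\qquad
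J=\sin^2\vartheta\,[1+\chi(1+5P_2)]\,.
\end{equation}
In particular $\nu w^2+\frac12J=O(\chi^2)$. With
$c=\frac12+\frac\epsilon8$, the function
$F=e^{-\epsilon\nu}w^2-c(H_S+\epsilon J)+\epsilon c^2e^{\epsilon\nu}$
becomes
\begin{align}
F&=w^2-\frac{H_S}2
+\epsilon\left(\frac14-\frac{H_S}8-\nu w^2-\frac J2\right)
+\epsilon^2\left(\frac{\nu^2}2+\frac\nu4-\frac J8+\frac18\right)+O_3
\nonumber\\
&=\chi^2\left[4(\Lambda-3)P_2^2+|DP_2|^2\right]
-\frac12\chi\epsilon P_2+\frac18\epsilon^2\cos^4\vartheta+O_3\,.
\end{align}
The term $(\Lambda-3)P_2^2$ has no $P_2$ component. The $P_2$
coefficients of $\cos^2\vartheta$ and $\cos^4\vartheta$ are $\frac23$
and $\frac47$, so that of
$|DP_2|^2=9(\cos^2\vartheta-\cos^4\vartheta)$ is $\frac67$. This gives
Eq.~(\ref{Phi}).

\section{Static multipoles of the spherical exterior}
\label{appB}

\subsection{The modes}

The following are the static perturbations of Regge and Wheeler
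\cite{regge}, written for the metric $h$. Let $l\geq2$,
$\lambda=l(l+1)$, and $\eta(r)=\mathcal Q_l(r/m)$, so that
$(b^2\eta')'=\lambda\eta$. Define
\begin{equation}
v=2m^2\eta'\,,\qquad u=b^2\eta''=\lambda\eta-2r\eta'\,,\qquad
\zeta=b^2u\,.
\end{equation}
Legendre's equation gives $\zeta'=(\lambda-2)b^2\eta'$. Perturb
Eq.~(\ref{sph}), to first order in the amplitude of $\eta$, by
\begin{equation}
h=dr^2+B^2d\Omega^2\,,\qquad B=b(1+vP_l)\,,\qquad \delta U=uP_l\,.
\end{equation}
For such a metric $R_{rr}=-2B_{rr}/B$, $R_{rA}=-D_A(B_r/B)$, and the
angular part of the Ricci tensor is
$[1-D^2\ln B-\frac12(B^2)_{rr}]\,d\Omega^2$. Since $U'=-b^{-2}$, the
linearization of Eq.~(\ref{reduced}) is
\begin{equation}
(b^2v')'=2m^2u'\,,\quad b^2v'=2m^2u\,,\quad (b^2v)''=\lambda v\,,\quad
(b^2u'-2v)'=\lambda u\,.
\end{equation}
The first three are immediate. The fourth is equivalent to
$b^2\zeta''-2r\zeta'=(\lambda-2)\zeta$, which follows from
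$\zeta''=(\lambda-2)\lambda\eta$.

The functions $\rho=B\sin\vartheta$ and
$z=r\cos\vartheta+2m^2\eta\sin\vartheta\,\partial_\vartheta P_l$ obey
$z_r=\rho_\vartheta/B$ and $z_\vartheta=-B\rho_r$ to first order. They
therefore bring $h$ to the form (\ref{weyl}), with $\nu=0$ on the axis
because $h$ is regular there. The change in the coordinates is smooth
and decays at infinity, and so does $\delta U$. By uniqueness for the
exterior Dirichlet problem, the mode is the first variation of the
solution (\ref{weyl}) under the displacement of the surface $U=1$.

That surface is $r=r_0+\zeta P_l$. Because $W$ and $\mathcal H$ are
constant on the unperturbed surface, their variations do not depend on
the coordinates used. At $r=r_0$ they are
\begin{align}
\delta W&=-\left(u'+\frac{2r\zeta}{b^4}\right)P_l
=-(\lambda-2)\eta'P_l\,,\\
\delta\mathcal H&=\left[2v'+\zeta\left(\frac{2r}{b^2}\right)'
+\frac{\lambda\zeta}{b^2}\right]P_l=(\lambda-2)uP_l\,.
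\end{align}
Using $W=c_0(r_0+b_0)$, we find
$\delta\mathcal E=2W\delta W-c_0\delta\mathcal H=d_lP_l$, with
\begin{equation}
d_l=-(\lambda-2)\,c_0\left(\lambda\eta+2b\eta'\right)\big|_{r=r_0}\,.
\end{equation}
The last factor is the left side of Eq.~(\ref{crit}) at
$x=r_0/m=\coth m$.

\subsection{The zeros}

Put $x=\cosh\tau$ and
$Y_l=-\lambda^{-1}\frac{d}{d\tau}\ln\mathcal Q_l$. Then $d_l=0$ means
$Y_l=\frac12$. Up to a positive constant,
$\mathcal Q_l=e^{-(l+1)\tau}\,
{}_2F_1(\frac12,l+1;l+\frac32;e^{-2\tau})$, which is a sum of decaying
exponentials with positive coefficients. So $\eta'<0$, which shows
that $\delta W\neq0$, and $Y_l'<0$ by the Cauchy-Schwarz inequality.
Moreover $Y_l\to1/l$ as $\tau\to\infty$, and $Y_l\to\infty$ as
$\tau\to0$, where $\mathcal Q_l$ diverges. Hence $Y_l=\frac12$ has no
root for $l=2$, and exactly one root, a simple one, for $l\geq3$.

Legendre's equation gives
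\begin{equation}
Y_l'=\lambda Y_l^2-Y_l\coth\tau-1\,.
\label{riccati}
\end{equation}
Let $j>l$. Then $Y_l>Y_j$ for large $\tau$. If the two functions met,
then at the largest such $\tau$ we would have $(Y_l-Y_j)'\geq0$,
whereas Eq.~(\ref{riccati}) makes this derivative negative. So
$Y_l>Y_j$ everywhere, and $x_j<x_l$.

Finally, at the root, $Y_l'<0$ and Eq.~(\ref{riccati}) give
$\coth\tau>\frac\lambda2-2$. Thus $x_l\to1$. Since
$\coth\tau=r_0/b_0=1+8\pi Rp$, this is also the pressure bound quoted
in Sec.~\ref{multi}.

\end{document}
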